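\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{The Limits of Aggregative Efficiency in Generations Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bayesian agents with Gaussian signals move in generations of size $K$ and observe some members of the preceding generation. Dasaratha and He showed that symmetric networks of this kind aggregate fewer than two signals per generation, and asked whether an asymmetric network can exceed two for everyone. We show that it cannot. In every strongly connected network, the learning rate is two minus the average Herfindahl index of influence, and so is at most $2-1/K$. Over all observation structures, the highest rate that $n$ of the $K$ positions can sustain is exactly $K-n+2-1/n$. For $K\ge4$ we also find the exact maximum of average efficiency, which tends to $1/4$. That maximum is unchanged if the network may vary over time. The two-signal bound is not: rare reorganizations let every agent aggregate a constant fraction of all signals.

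\bigskip
\noindent\textbf{Keywords}: social networks, sequential social learning, confounding, network design
\end{abstract}

\section{Introduction}

Newcomers to an organization learn from the cohort before them, whose members learned from an earlier cohort that the newcomers never meet. The actions that a newcomer sees therefore mix fresh information with a shared inheritance. She cannot give the former its proper weight without counting the latter many times.

\citet{DH} show how costly this confounding can be. In their model, rational agents with Gaussian signals move in generations of size $K$, and each agent's accuracy can be expressed as a number of private signals. Their main theorem covers \emph{symmetric} networks, in which all agents observe equally many members of the previous generation and all pairs of agents share equally many neighbors. These networks aggregate fewer than two signals per generation, however large $K$ is. Symmetry is central to the proof, which tracks a single variance and a single covariance. It also matters for the conclusion, since an executive who observes several isolated groups can learn much faster. Dasaratha and He leave open whether asymmetric observation sets can raise \emph{all} agents above two signals per generation (their Section 4.1).

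This paper answers that question and determines how much asymmetry can achieve. Our first result removes symmetry from the two-signal bound. Take any strongly connected set of positions that observes no one outside itself. Its members learn at the rate $2-H$, where $H$ is the average Herfindahl index of the weights placed on a generation's signals (Theorem \ref{thm:closed}). Since $H\ge1/K$, every network has a position that learns at rate at most $2-1/K$. The network in which everyone observes the whole previous generation attains this rate, and we show that a ring with two observations per agent does too.

We then bound every position in every network. A position gains at most one signal per generation from each position strictly upstream of it, and fewer than two from its entire strongly connected component. It follows that the highest rate $n$ positions can all sustain is exactly $K-n+2-1/n$ (Theorem \ref{thm:rank}). The optimum has the other $K-n$ positions observe nobody.

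Our last two results concern a designer who may change the network from one generation to the next. If she cares about average accuracy, this freedom is worthless. For $K\ge4$, the highest sustainable average efficiency is exactly $(\lfloor(K+2)^2/4\rfloor-1)/K^2$, and a fixed network attains it (Theorem \ref{thm:quarter}). So with large generations, even the best network loses about three quarters of the signals. If she cares about the least informed agent, the freedom is very valuable. The two-signal bound survives when influence spreads through society within $o(t)$ generations at date $t$. When this may take $\epsilon t$ generations, for any $\epsilon>0$, everyone can aggregate a constant fraction of all signals (Theorem \ref{thm:varying}).

The proofs do not solve for equilibrium weights. They follow a fictitious observer who sees a whole generation, and bound her progress using only the accuracies of the agents she sees (Proposition \ref{prop:pool}).

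\section{Model}\label{sec:model}

We use the model of \citet{DH}. The state $\omega\in\{0,1\}$ has a uniform prior. Agent $i=(t,k)$ belongs to generation $t\ge1$ and occupies position $k\in\{1,\dots,K\}$. Private signals are conditionally independent, with distribution $\mathcal N(1,\sigma^2)$ in state $1$ and $\mathcal N(-1,\sigma^2)$ in state $0$. Generation $1$ observes no actions. For $t\ge2$, agent $(t,k)$ observes the actions of her \emph{neighbors} $(t-1,j)$, $j\in\Psi_{t,k}$. The \emph{observation sets} $\Psi_{t,k}\subseteq\{1,\dots,K\}$ are common knowledge and may be empty. Each agent's action is her posterior probability that $\omega=1$. An agent \emph{descends from} her neighbors, their neighbors, and so on.

We call this a \emph{generations network}. It is \emph{stationary} if $\Psi_{t,k}=\Psi_k$ does not depend on $t$, which is the case in Dasaratha and He's theorem and question.

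Let $\lambda_i$ be the log-likelihood ratio of $i$'s signal and $\ell_i$ the log-odds of her action. We take two facts from \citet[Propositions 1 and 2]{DH}. First, if $\vec\ell$ lists the log-actions of $i$'s neighbors, then
\begin{equation}\label{eq:linear}
\ell_i=\lambda_i+2\,\mathbb E[\vec\ell\mid\omega=1]^{\top}\,\mathrm{Cov}[\vec\ell\mid\omega=1]^{-1}\,\vec\ell,
\end{equation}
and the coefficients do not depend on $\sigma^2$. Second, $\ell_i$ has conditional distributions $\mathcal N(\pm2r_i/\sigma^2,4r_i/\sigma^2)$ for a number $r_i$ that depends only on the network. Agent $i$ is then as well informed as someone holding $r_i$ signals, and we call $r_i$ her \emph{accuracy}. Numbering agents by $i=(t-1)K+k$, the \emph{aggregative efficiency} of the network is $\lim_i r_i/i$ when this limit exists.

\begin{defn}
The \emph{rate} of position $k$ is $g_k=\liminf_{t\to\infty}r_{t,k}/t$.
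\end{defn}

The rate is the number of signals per generation that the position sustains. Perfect aggregation would give rate $K$.

\section{Basic Results about Pooled Information}

This section restates rational updating geometrically and gives the inequality behind our upper bounds. The Appendix contains the proofs.

\subsection{Rational Actions Are Projections}

Identify a finite sum $\sum_i v_i\lambda_i$ with its vector of coefficients $v$, so that $\lambda_i$ becomes a unit vector $e_i$. Use the Euclidean inner product, and put
\[
m(v)=\sum_i v_i,\qquad f(v)=2m(v)-\|v\|^2 .
\]
For a finite-dimensional subspace $V$, let $P(V)$ be the unique $p\in V$ such that $\ip pv=m(v)$ for all $v\in V$. Then
\begin{equation}\label{eq:square}
f(v)=\|p\|^2-\|p-v\|^2\qquad\text{for all }v\in V,
\end{equation}
so $p$ maximizes $f$ on $V$. The map $P$ is additive over orthogonal sums, and $\|P(\R v)\|^2=m(v)^2/\|v\|^2$ for $v\ne0$.

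Normalize $\sigma^2=4$. Inner products are then conditional covariances, and $m$ is twice the conditional mean in state $1$. Writing $x_i$ for the vector of $\ell_i$, equation \eqref{eq:linear} becomes
\[
x_i=y_i+e_i,\qquad y_i=P\big(\spn\{x_j: j\text{ is a neighbor of }i\}\big).
\]
We call $y_i$ the \emph{social belief} of $i$. We have
\[
r_i=\|x_i\|^2=m(x_i)=f(x_i),\qquad b_i:=r_i-1=\|y_i\|^2=m(y_i)=f(y_i).
\]
If $j$ is a neighbor of $i$, then \eqref{eq:square} gives
\begin{equation}\label{eq:edge}
r_i-r_j=\|x_i-x_j\|^2\ge1 .
\end{equation}
The actions of a generation are linearly independent, since each contains its own signal. Hence the weights on observed actions are unique, and they are invariant under any permutation of those actions that preserves their inner products and their values of $m$.

\begin{example}[Guinea pigs]\label{ex:gp}
Fix $1\le n\le K$. In the stationary network $G_{K,n}$, there are $n$ \emph{executive} positions that observe all $K$ positions. The other $K-n$ positions observe nobody; following \citet{Sgroi}, we call them guinea pigs. The executives of generation $t$ share a social belief, of squared norm $b_t$. Their average action $\bar x$ has $m(\bar x)=b_t+1$ and $\|\bar x\|^2=b_t+1/n$, and it is orthogonal to the actions of that generation's guinea pigs. So
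\[
b_{t+1}=K-n+\frac{(b_t+1)^2}{b_t+1/n}=b_t+K-n+2-\frac1n+\frac{(1-1/n)^2}{b_t+1/n}.
\]
Thus $r_{t,k}/t\to K-n+2-1/n$ for each executive. The case $n=K$ is Dasaratha and He's \emph{maximal generations network}.
\end{example}

\subsection{The Pooling Inequality}

A \emph{subsociety} is a sequence $(L_t)$, where $L_t$ is a nonempty set of agents in generation $t$ and all neighbors of agents in $L_{t+1}$ lie in $L_t$. The whole population is an example. Given a subsociety, let
\[
V_t=\spn\{x_i:i\in L_t\},\qquad p_t=P(V_t),\qquad R_t=\|p_t\|^2 .
\]
The \emph{pooled accuracy} $R_t$ is the accuracy of an outsider who sees all actions in $L_t$. By \eqref{eq:square}, $r_i\le R_t$ for $i\in L_t$, and $b_i\le R_t$ for $i\in L_{t+1}$.

\begin{prop}\label{prop:pool}
In any subsociety of any generations network, for every $t$ and every $\nu\in\R$,
\[
R_{t+1}\le(1+\nu)^2R_t+\sum_{i\in L_{t+1}}(1-\nu b_i)^2 .
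\]
\end{prop}

The choice $\nu=0$ gives $R_{t+1}\le R_t+K$, and so $R_t\le Kt$. Other choices show that a generation can add much information only if its members are unequally informed or know much less than the outsider. For instance, if every $b_i$ equals $R_t$, then $\nu=(1-1/K)/R_t$ gives $R_{t+1}\le R_t+2-1/K+1/R_t$.

\section{Stationary Generations Networks}

A stationary network defines a directed graph on positions, with a link $j\to k$ when $j\in\Psi_k$. The \emph{class} $C(k)$ is the strongly connected component of $k$. The \emph{upstream set} $U(k)$ consists of the positions outside $C(k)$ that have a walk to $k$. A class is \emph{closed} if its upstream set is empty. Every stationary network has a closed class.

\subsection{Two Signals per Generation without Symmetry}

For a vector $x$ with weights $w_{s,1},\dots,w_{s,K}$ on the signals of generation $s$, define
\[
H_s(x)=\frac{\sum_j w_{s,j}^2}{\big(\sum_j w_{s,j}\big)^2}.
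\]
This is the Herfindahl index of influence within generation $s$. Weights can be negative. Still, by Cauchy--Schwarz, $H_s(x)\ge1/n$ if at most $n$ of them are nonzero.

\begin{thm}\label{thm:closed}
In a stationary network, let $k$ belong to a closed class $C$, with $\Psi_k\neq\varnothing$. There is an $s_0$ such that $H_s(x_{T,k})$ is well defined whenever $s_0<s\le T$, and
\[
r_{T,k}=\sum_{s=s_0+1}^{T}\big(2-H_s(x_{T,k})\big)+O(\log T)\ \le\ \Big(2-\frac1{|C|}\Big)T+O(\log T).
\]
Here $s_0$ and the implied constants depend only on the network. In particular, every stationary network has a position $k$ with $\limsup_t r_{t,k}/t\le2-1/K$. If the network is strongly connected, this holds for all positions.
\end{thm}

This answers Dasaratha and He's question in the negative. The constant $2-1/K$ is optimal by Example \ref{ex:gp}.

To see the idea, suppose that the members of a late generation hold strong and nearly identical beliefs. Anyone combining their actions must use weights that sum to about one, or else she badly miscounts what they share. The generation's fresh signals then enter with weights $\pi_j$ that sum to one, and contribute $\sum_j(2\pi_j-\pi_j^2)=2-H$ to $f$. The work is in showing that beliefs do stay close and that the weights stay bounded. Neither is immediate, because agents may extrapolate from small differences between their neighbors.

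\begin{cor}\label{cor:rates}
Consider a stationary network.
\begin{enumerate}
\item[(a)] We have $\liminf_i r_i/i\le(2-1/K)/K$. So no stationary network has higher aggregative efficiency than the maximal generations network.
\item[(b)] If the graph of positions is strongly connected, aperiodic and vertex-transitive, then aggregative efficiency exists and equals $(2-1/K)/K$.
\item[(c)] If the graph is strongly connected and every $|\Psi_k|\ge d\ge1$, then for every $k$, all limit points of $r_{t,k}/t$ lie in $[2-1/d,\,2-1/K]$.
\item[(d)] If the $\Psi_k$ are independent uniformly random sets of size $d\ge3\log K$, then the conclusion of (c) holds with probability tending to one as $K\to\infty$.
\end{enumerate}
\end{cor}

Part (b) covers the ring $\Psi_k=\{k,k+1\}$ (mod $K$), so two observations per agent are as good in the long run as $K$. Part (d) covers the random regular networks of \citet[Theorem 3]{DH}, who bound the gain in one early generation by $K^{1-\epsilon}$. Their simulations suggest a long-run gain of about two signals per generation. Parts (c) and (d) establish this for the average gain in those networks.

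\subsection{Arbitrary Positions}

Positions outside closed classes can exceed two signals per generation. The next result determines by how much, and how many of them can do so.

\begin{thm}\label{thm:rank}
In every stationary network, every position $k$ satisfies
\[
g_k\le|U(k)|+2-\frac1{|C(k)|}.
\]
For each $1\le n\le K$, the $n$-th highest of the rates $g_1,\dots,g_K$ is at most $K-n+2-1/n$. The executives of $G_{K,n}$ attain both bounds.
\end{thm}

However large a class is, and however it is wired, it adds fewer than two signals per generation to the bound. In particular, a few upstream positions cannot help a large class to undo its own confounding.

\subsection{Longer Memory}

It matters that agents observe only one generation. \citet[Theorem 2]{DH} prove a bound of four signals per generation when agents observe everyone in the last several generations. Unlike the two-signal bound, that result does not extend to asymmetric networks.

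\begin{example}\label{ex:memory}
Let position $1$ observe all positions in the last two generations, and let every other position observe position $1$ in the last two generations. Let $Z_t$ be the sum of all $e_i$ from generations before $t$, and put $x_{0,1}=0$. By induction, $x_{t,1}=Z_t+e_{t,1}$ and $x_{t,k}=x_{t-1,1}+e_{t,k}$ for $k\ge2$. Indeed, agent $(t+1,1)$ can form
\[
x_{t,1}+\sum_{k\ge2}(x_{t,k}-x_{t-1,1})=Z_{t+1}.
\]
This is anti-imitation as in \citet{ER}. The network is strongly connected and has aggregative efficiency $1$.
\end{example}

\section{Organizational Design}

We now let a designer choose the observation sets freely in every generation.

\subsection{Average Efficiency}

Suppose first that she cares about the average accuracy of a generation.

\begin{thm}\label{thm:quarter}
Let $K\ge4$. In every generations network, stationary or not,
\[
\liminf_{t\to\infty}\ \frac1t\sum_{k=1}^K r_{t,k}\ \le\ \Big\lfloor\frac{(K+2)^2}{4}\Big\rfloor-1 .
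\]
In the stationary network $G_{K,n}$ with $n=\lfloor K/2\rfloor+1$, the limit exists and equals this bound.
\end{thm}

Perfect aggregation would give $K^2$. So the average agent can sustain at most a fraction $1/4+1/K$ of the signals, and it is optimal to make about half of each generation guinea pigs.

Guinea pigs never learn the state, but this is cheap to repair. Let $u$ positions each observe only their own predecessor, and let all others observe exactly those $u$ positions. This is the information-silo network of \citet{DH} with many executives. The rates are $1$ and $u$, and their total $u(K+1-u)$ can be made $\lfloor(K+1)^2/4\rfloor$.

The lower limit in Theorem \ref{thm:quarter} cannot be replaced by an upper limit. Let agents observe only their own position, except at rare dates when they observe everyone. If their social belief has squared norm $b$ at one such date, it has squared norm $(b+\tau)^2/(b+\tau/K)$ at the next, $\tau$ generations later. This is asymptotic to $K\tau$, so efficiency can approach one at sufficiently sparse dates.

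\subsection{Reorganization}

Suppose next that the designer cares about the least informed agent. Whether she can beat the two-signal bound depends on how long she may keep parts of society apart.

\begin{defn}
For $\epsilon\in(0,1)$, a generations network is \emph{$\epsilon$-mixing} if, for all large $t$, every agent in generation $t$ descends from every agent in generation $\lfloor(1-\epsilon)t\rfloor$.
\end{defn}

\begin{thm}\label{thm:varying}
\begin{enumerate}
\item[(a)] If a generations network is $\epsilon$-mixing for every $\epsilon\in(0,1)$, then
\[
\liminf_{t\to\infty}\ \max_k r_{t,k}/t\le2-1/K.
\]
\item[(b)] For every $\epsilon\in(0,1)$ there is a $c>0$ with the following property. For every sufficiently large $K$ divisible by $6$, some $\epsilon$-mixing network has $r_{t,k}\ge cKt$ for all $k$ and all large $t$.
\end{enumerate}
\end{thm}

The order $Kt$ in (b) is the largest possible. For other large $K$, one can add up to five unobserved positions that observe everyone. This keeps the conclusion on accuracy, with a smaller $c$, though not the mixing property.

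The construction keeps two teams whose beliefs are accurate but imperfectly correlated. At a reorganization, some positions learn from the first team, some from the second, and some from both. All positions then accumulate signals in isolation. On average, those who learned from one team carry the old information with a smaller weight than those who learned from both. A later observer can use this difference to cancel the old information and recover a constant fraction of the new. Each team does so with its own members, which keeps the teams' beliefs far enough apart to repeat the process. Only $O(\log t)$ reorganizations occur by date $t$.

\section{Related Literature}

Sequential social learning was introduced by \citet{Banerjee} and \citet{BHW}, and \citet{ADLO} give conditions for eventual learning on networks. The closest paper is \citet{DH}, from which we take the model, the measure of accuracy and the question. Their Theorem 1 and Corollary 1 give the exact rate in symmetric networks, including the value $2-1/K$. They also optimize over partitions of workers into silos observed by one executive. Our bounds apply to all observation sets, so our optimal networks are optimal without restriction on their form.

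Several of the mechanisms have precedents. \citet{Sgroi} shows the value of guinea pigs. \citet{GJ} relate the accuracy of naive learning to the dispersion of influence, and Theorem \ref{thm:closed} gives a relation of this kind for Bayesian agents. \citet{DGH} show that, with a changing state, diversity in signal precision lets agents filter out old information. Theorem \ref{thm:varying}(b) uses the same filtering idea, but signals are identically distributed and the network must create the diversity.

The projection identities \eqref{eq:square} and \eqref{eq:edge} are standard. A covariance form of \eqref{eq:edge} appears in the proof of Theorem 2 of \citet{DH}. Both have counterparts in the networked regression model of \citet{KRR}, for which \citet{Bateni} study network design. That work asks how deep and large a network must be to aggregate a fixed set of features, whereas here new signals arrive in every generation.

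Bounds on the speed of learning that do not grow with group size also arise when long-lived agents observe coarse actions \citep{HMST,HST,Brandl}; see \citet{Rospuskova} for recent lower bounds. In our setting actions reveal beliefs exactly, and the loss comes from the network.

\section{Conclusion}

The two-signal bound does not depend on symmetry. In a fixed generations network some position learns at rate at most $2-1/K$, and other positions can do substantially better only by drawing on upstream positions that do not learn from them. Changing the network over time can help the least informed agents a great deal, but it cannot raise sustainable average efficiency above about one quarter.

Three questions remain. We have not shown that $r_{t,k}/t$ converges in every stationary network; in a closed class, Theorem \ref{thm:closed} reduces this to convergence of the average Herfindahl index. Outside closed classes, Theorem \ref{thm:rank} bounds only the lower limit of $r_{t,k}/t$. Finally, we have not determined the best constant in Theorem \ref{thm:varying}(b).

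\begin{thebibliography}{99}

\bibitem[Acemoglu et~al.(2011)]{ADLO}
Acemoglu, D., M.~A. Dahleh, I.~Lobel, and A.~Ozdaglar (2011): ``Bayesian Learning in Social Networks,'' \emph{Review of Economic Studies}, 78, 1201--1236.

\bibitem[Banerjee(1992)]{Banerjee}
Banerjee, A.~V. (1992): ``A Simple Model of Herd Behavior,'' \emph{Quarterly Journal of Economics}, 107, 797--817.

\bibitem[Bateni et~al.(2026)]{Bateni}
Bateni, M., Z.~Hadizadeh, M.~Hajiaghayi, M.~JafariRaviz, and S.~Taherijam (2026): ``Optimal Networks for Agentic Information Aggregation,'' arXiv:2609.35537.

\bibitem[Bikhchandani et~al.(1992)]{BHW}
Bikhchandani, S., D.~Hirshleifer, and I.~Welch (1992): ``A Theory of Fads, Fashion, Custom, and Cultural Change as Informational Cascades,'' \emph{Journal of Political Economy}, 100, 992--1026.

\bibitem[Brandl(2025)]{Brandl}
Brandl, F. (2025): ``The Social Learning Barrier,'' arXiv:2504.12136.

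\bibitem[Dasaratha et~al.(2023)]{DGH}
Dasaratha, K., B.~Golub, and N.~Hak (2023): ``Learning from Neighbours about a Changing State,'' \emph{Review of Economic Studies}, 90, 2326--2369.

\bibitem[Dasaratha and He(2026)]{DH}
Dasaratha, K. and K.~He (2026): ``Aggregative Efficiency of Bayesian Learning in Networks,'' arXiv:1911.10116, version dated October 26, 2026 (first posted November 2019).

\bibitem[Eyster and Rabin(2014)]{ER}
Eyster, E. and M.~Rabin (2014): ``Extensive Imitation Is Irrational and Harmful,'' \emph{Quarterly Journal of Economics}, 129, 1861--1898.

\bibitem[Golub and Jackson(2010)]{GJ}
Golub, B. and M.~O. Jackson (2010): ``Na\"ive Learning in Social Networks and the Wisdom of Crowds,'' \emph{American Economic Journal: Microeconomics}, 2, 112--149.

\bibitem[Harel et~al.(2021)]{HMST}
Harel, M., E.~Mossel, P.~Strack, and O.~Tamuz (2021): ``Rational Groupthink,'' \emph{Quarterly Journal of Economics}, 136, 621--668.

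\bibitem[Huang et~al.(2024)]{HST}
Huang, W., P.~Strack, and O.~Tamuz (2024): ``Learning in Repeated Interactions on Networks,'' \emph{Econometrica}, 92, 1--27.

\bibitem[Kearns et~al.(2026)]{KRR}
Kearns, M., A.~Roth, and E.~Ryu (2026): ``Networked Information Aggregation via Machine Learning,'' \emph{Proceedings of the ACM-SIAM Symposium on Discrete Algorithms}.

\bibitem[Rospuskova(2026)]{Rospuskova}
Rospuskova, O. (2026): ``Learning Faster by Watching Others,'' arXiv:2612.04712.

\bibitem[Sgroi(2002)]{Sgroi}
Sgroi, D. (2002): ``Optimizing Information in the Herd: Guinea Pigs, Profits, and Welfare,'' \emph{Games and Economic Behavior}, 39, 137--166.

\end{thebibliography}

\appendix
\begin{center}
\textbf{\Large Appendix}
\end{center}

\section{Proofs of Results in the Main Text}
\renewcommand{\thelem}{A.\arabic{lem}}

\subsection{Proof of Proposition \ref{prop:pool}}

\begin{proof}
Let $z=(1+\nu)p_t+\sum_{i\in L_{t+1}}(1-\nu b_i)e_i$. For $i\in L_{t+1}$ we have $y_i\in V_t$, so $\ip{p_t}{y_i}=m(y_i)=b_i$. Therefore
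\[
\ip z{x_i}=(1+\nu)b_i+1-\nu b_i=r_i=m(x_i).
\]
So $p_{t+1}$ is the orthogonal projection of $z$ onto $V_{t+1}$. Hence $R_{t+1}\le\|z\|^2$, which is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:closed}}

We first deal with periodicity. Let $k$ be any position that lies on a cycle of a stationary network; a self-link counts as a cycle. Let $N$ be the greatest common divisor of the lengths of closed walks through $k$. For a residue $t_0$ modulo $N$, define
\begin{equation}\label{eq:phase}
L_t=\{(t,j):\text{some walk from $j$ to $k$ has length}\equiv t_0-t\ (\mathrm{mod}\ N)\}.
\end{equation}
Let $C_t$ consist of the agents of $L_t$ whose position is in $C(k)$. The other agents of $L_t$ have positions in $U(k)$. Also $(t,k)\in L_t$ whenever $t\equiv t_0$.

\begin{lem}\label{lem:phase}
The sequence $(L_t)$ is a subsociety and each $C_t$ is nonempty. There is a $D\ge1$ such that every agent of $C_{t'}$ descends from every agent of $L_t$ whenever $t'\ge t+D$.
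\end{lem}

\begin{proof}
Prefixing a link to a walk shows that neighbors of $L_{t+1}$ lie in $L_t$. Following a cycle backward from $k$ shows that $C_t\ne\varnothing$.

Let $(t,j)\in L_t$ and $(t',j')\in C_{t'}$. Choose a walk from $j$ to $k$ of length $\equiv t_0-t$, and any walk from $k$ to $j'$. The latter has length $\equiv t'-t_0$, since it can be closed up by a walk of length $\equiv t_0-t'$. Finitely many such walks cover all positions and residues. Every sufficiently large multiple of $N$ is the length of a closed walk at $k$. So if $t'-t$ is large enough, inserting a closed walk gives a walk from $j$ to $j'$ of length exactly $t'-t$.
\end{proof}

Now let $k$ be as in the theorem. Then $k$ lies on a cycle, $L_t=C_t$, and every position in $C$ has a nonempty observation set. There are only $N$ subsocieties of the form \eqref{eq:phase}, so constants can be chosen uniformly over them. Let $\mu_t=\min_{i\in L_t}r_i$. By \eqref{eq:edge}, $\mu_{t+1}\ge\mu_t+1$, and so $R_t\ge\mu_t\ge t$.

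\begin{lem}\label{lem:gap}
There is a constant $\Gamma$ such that $\|p_t-x_i\|^2=R_t-r_i\le\Gamma$ for all $t$ and all $i\in L_t$.
\end{lem}

\begin{proof}
The equality is \eqref{eq:square}. Put $\Gamma_t=R_t-\mu_t$. Fix $t$ and let $\Delta=\mu_{t+2D}-\mu_t$. Since $R$ grows by at most $K$ per generation,
\begin{equation}\label{eq:gap1}
\Gamma_{t+2D}\le\Gamma_t+2KD-\Delta,\qquad \Gamma_{t+2D}\le\Gamma_{t+D}+KD .
\end{equation}

We next bound $\Gamma_{t+D}$ in terms of $\Delta$. Fix $j\in L_t$. By Lemma \ref{lem:phase}, each $i\in L_{t+D}$ has $\mu_t\le r_i\le\mu_{t+2D}$ and is joined to $j$ by a chain of $D$ observations. Applying \eqref{eq:edge} along the chain and using Cauchy--Schwarz gives $\|x_i-x_j\|^2\le D(r_i-r_j)\le D\Delta$. So $\|x_i-x_{i'}\|^2\le4D\Delta$ for all $i,i'\in L_{t+D}$.

Let $i'$ be a least accurate agent of $L_{t+D}$, and write $z=p_{t+D}-x_{i'}=\sum_{i\in L_{t+D}}c_ix_i$. Then $\|z\|^2=\Gamma_{t+D}$. The coordinate of $z$ on $e_i$ is $c_i$, so $\sum c_i^2\le\|z\|^2$. Moreover,
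\[
\ip z{x_i}=r_i-\ip{x_{i'}}{x_i}=\tfrac12\big(r_i-r_{i'}+\|x_i-x_{i'}\|^2\big)\in[0,3D\Delta].
\]
Hence $\|z\|^2=\sum c_i\ip z{x_i}\le3D\Delta\sqrt K\,\|z\|$, and $\Gamma_{t+D}\le9KD^2\Delta^2$.

If $\Delta\ge2KD$, the first inequality in \eqref{eq:gap1} gives $\Gamma_{t+2D}\le\Gamma_t$. Otherwise the second gives $\Gamma_{t+2D}\le36K^3D^4+KD$. Since $\Gamma_t\le2KD$ for $t\le2D$, induction shows that $\Gamma=37K^3D^4$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Given $T$, use the subsociety with $t_0\equiv T$. Let $x$ be either $x_{T,k}$ or $p_T$; the second case is needed for Corollary \ref{cor:rates}. We show that
\begin{equation}\label{eq:herf}
\|x\|^2=\sum_{s=s_0+1}^T\big(2-H_s(x)\big)+O(\log T).
\end{equation}
All constants below are independent of $s$ and $T$.

For $s\le T$, let $v_s$ be $x$ with the coordinates of generations after $s$ set to zero. Deleting the generation-$s$ coordinates from $\sum_{i\in L_s} c_ix_i$ leaves $\sum c_iy_i\in V_{s-1}$. So $v_s\in V_s$ by backward induction. Define
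\[
z_s=P(\R v_s),\qquad Q_s=\|z_s\|^2=m(z_s),\qquad E_s=R_s-Q_s=\|p_s-z_s\|^2 .
\]
Then $z_T=x$ and $E_T\le\Gamma$. Write $z_s=\sum_{i\in L_s}c_ix_i$, and put $\alpha_s=\sum c_i$ and $\beta_s=\sum c_i^2$. The vector $q_s=\sum c_iy_i$ is a multiple of $v_{s-1}$, and
\begin{equation}\label{eq:q}
m(q_s)=Q_s-\alpha_s,\qquad\|q_s\|^2=Q_s-\beta_s .
\end{equation}

\medskip\noindent\textbf{Step 1: $E_s$ is bounded.}
Using $2c_i\le c_i^2/2+2$,
\[
Q_{s-1}\ge f(q_s)=Q_s-2\alpha_s+\beta_s\ge Q_s+\beta_s/2-2K .
\]
Also $R_{s-1}\le\mu_{s-1}+\Gamma\le R_s+\Gamma$. With $B=\Gamma+2K$, we get
\begin{equation}\label{eq:E1}
E_{s-1}\le E_s+B-\beta_s/2 .
\end{equation}
By Lemma \ref{lem:gap}, $\|z_s-\alpha_sp_s\|^2=\|\sum c_i(x_i-p_s)\|^2\le K\Gamma\beta_s$. Since $\ip{z_s}{p_s}=Q_s$, the squared distance from $z_s$ to the line $\R p_s$ is $Q_s-Q_s^2/R_s=E_sQ_s/R_s$. Hence
\begin{equation}\label{eq:E2}
E_s\le2K\Gamma\beta_s\qquad\text{whenever }E_s\le R_s/2 .
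\end{equation}
Let $E^*=(4K\Gamma+1)B$ and take $s_0\ge2E^*$. Suppose $s>s_0$ and $E_s\le E^*$. Then \eqref{eq:E2} applies, because $R_s\ge s$. If $\beta_s\ge2B$, then \eqref{eq:E1} gives $E_{s-1}\le E_s$. If not, \eqref{eq:E1} and \eqref{eq:E2} give $E_{s-1}\le4K\Gamma B+B=E^*$. By backward induction, $E_s\le E^*$ for $s_0\le s\le T$.

\medskip\noindent\textbf{Step 2: the weights sum to about one.}
For $s_0\le s\le T$ and $i\in L_s$, we have $\|z_s-x_i\|\le\sqrt{E^*}+\sqrt\Gamma$. Looking at the generation-$s$ coordinates shows that $\beta_s=O(1)$. Next, $Q_s=m(z_s)=\sum c_ir_i$, and $Q_s$ and all the $r_i$ are within $O(1)$ of $R_s\ge s$. So $\alpha_s=1+O(1/s)$. Enlarge $s_0$ so that $\alpha_s\ge1/2$ and $Q_s-\beta_s\ge s/2$ for $s>s_0$. For such $s$, the $c_i$ are a nonzero multiple of the weights of $x$ on generation $s$. Thus $H_s(x)=\beta_s/\alpha_s^2=\beta_s+O(1/s)$ is well defined.

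\medskip\noindent\textbf{Step 3: summation.}
For $s>s_0$, the vector $q_s$ is nonzero and so spans $\R v_{s-1}$. By \eqref{eq:q},
\[
Q_{s-1}=\frac{(Q_s-\alpha_s)^2}{Q_s-\beta_s}=Q_s-2\alpha_s+\beta_s+\frac{(\beta_s-\alpha_s)^2}{Q_s-\beta_s}.
\]
So $Q_s-Q_{s-1}=2-H_s(x)+O(1/s)$. Summing, with $Q_T=\|x\|^2$ and $0\le Q_{s_0}\le Ks_0$, proves \eqref{eq:herf}.

The vector $x_{T,k}$ puts weight only on positions in $C$, so $H_s(x_{T,k})\ge1/|C|$. This gives the inequality in the theorem. The last two assertions follow because every network has a closed class, and a position with $\Psi_k=\varnothing$ has $r_{t,k}=1$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:rates}}

\begin{proof}
(a) This follows from Theorem \ref{thm:closed} and Example \ref{ex:gp} with $n=K$.

(b) Here $N=1$ and $L_t$ is the whole generation. An automorphism of the graph, applied to the signals of every generation, permutes the vectors $x_{T,1},\dots,x_{T,K}$ and so fixes $p_T$. By transitivity, $p_T$ puts equal weights on the signals of each generation, so $H_s(p_T)=1/K$. Now \eqref{eq:herf} gives $R_T=(2-1/K)T+O(\log T)$, and $r_{T,k}=R_T+O(1)$ by Lemma \ref{lem:gap}.

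(c) Let $i$ have $d_i\ge d$ neighbors, and let $\bar x$ and $\bar y$ be the averages of their actions and social beliefs. By concavity of $f$,
\[
r_i\ge1+f(\bar x)=1+f(\bar y)+2-\frac1{d_i}\ge\frac1{d_i}\sum_{j}r_j+2-\frac1d ,
\]
where the sum is over neighbors. So the lowest accuracy rises by at least $2-1/d$ in every generation. The upper bound is Theorem \ref{thm:closed}.

(d) If the graph is not strongly connected, some proper nonempty set $S$ has $\Psi_k\subseteq S$ for all $k\in S$. The probability that such a set of size $s$ exists is at most $\binom Ks(s/K)^{ds}$. For $s\le K/2$ this is at most $(e\,2^{1-d})^s$. For $s=K-v>K/2$ it is at most $K^ve^{-dv/2}\le K^{-v/2}$. The sum over $1\le s<K$ tends to zero, so (c) applies with probability tending to one.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rank}}

The following lemma does not assume stationarity, and we use it again for Theorem \ref{thm:varying}.

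\begin{lem}\label{lem:core}
Let $(L_t)$ be a subsociety, and let $C_t\subseteq L_t$ be nonempty sets with $|C_t|\le n$ and $|L_t\setminus C_t|\le u$. Suppose that for every $\epsilon\in(0,1)$ and all large $t$, every agent of $C_t$ descends from every agent of $L_{\lfloor(1-\epsilon)t\rfloor}$. Then $M_t=\max_{i\in L_t}r_i$ is eventually increasing, and
\[
\liminf_{t\to\infty}M_t/t\le\gamma:=u+2-1/n .
\]
\end{lem}

\begin{proof}
Fix $\epsilon$ and write $s(t)=\lfloor(1-\epsilon)t\rfloor$. Every large integer has the form $s(t)$. So for large $s$, every agent of $L_s$ is observed by some agent of $L_{s+1}$, and $M_{s+1}\ge M_s+1$. Put $\rho_t=M_t-1=\max_{i\in L_t}b_i$. For large $t$ we have $t/2\le\rho_t\le R_{t-1}$. All sums below start from a sufficiently late generation.

Apply Proposition \ref{prop:pool} to generations $t-1$ and $t$, with $\nu=(1-1/n)/\rho_t$. Each agent outside $C_t$ contributes at most $1$ to the sum. For $z\in[0,1]$,
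\[
\big(1-(1-1/n)z\big)^2\le n^{-2}+2(1-z).
\]
Each $i\in C_t$ has $r_i\ge M_{s(t)}$, so she contributes at most $n^{-2}+2(M_t-M_{s(t)})/\rho_t$. Dividing by $R_{t-1}\ge\rho_t$ and taking logarithms,
\begin{equation}\label{eq:logR}
\log\frac{R_t}{R_{t-1}}\le\frac{2(1-1/n)+u+1/n}{\rho_t}+\frac{1+2n(M_t-M_{s(t)})}{\rho_t^2}
\le\frac\gamma{\rho_t}+\frac{4+8n(M_t-M_{s(t)})}{t^2}.
\end{equation}
The increment $M_j-M_{j-1}$ enters $M_t-M_{s(t)}$ only when $j\le t<j/(1-\epsilon)$. The sum of $t^{-2}$ over this range is at most $j^{-2}+\epsilon/j$. Since $M_j\le Kj$, summation by parts gives
\[
\sum_{t\le T}\frac{M_t-M_{s(t)}}{t^2}\le\epsilon K\log T+O(1).
\]
Summing \eqref{eq:logR} and using $R_T\ge T/2$, we obtain
\[
(1-8nK\epsilon)\log T\le\gamma\sum_{t\le T}\frac1{\rho_t}+O(1).
\]
If $\liminf M_t/t>\gamma'>\gamma$, the right side is at most $(\gamma/\gamma')\log T+O(1)$. This is a contradiction when $\epsilon$ is small.
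\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Suppose $k$ lies on no cycle. Then $x_{t,k}$ has at most $1+|U(k)|t$ nonzero coordinates, and each contributes at most $1$ to $f(x_{t,k})$. So $g_k\le|U(k)|$.

Suppose $k$ lies on a cycle. By Lemma \ref{lem:phase}, the subsociety \eqref{eq:phase} satisfies the hypotheses of Lemma \ref{lem:core} with $n=|C(k)|$ and $u=|U(k)|$. For each large $t$ there is a $t'\in(t-N,t]$ with $(t',k)\in L_{t'}$, and then $r_{t',k}\le M_{t'}\le M_t$. So $g_k\le\liminf M_t/t$, which proves the first bound.

Let $g$ be the $n$-th highest rate and $S=\{k:g_k\ge g\}$. By \eqref{eq:edge}, rates weakly increase along links, so $S$ is a union of classes. Choose a class $C\subseteq S$ whose upstream set $U$ does not meet $S$. With $n'=|S|\ge\max(n,|C|)$, the first bound gives
\[
g\le|U|+2-\frac1{|C|}\le K-n'+2-\frac1{n'}\le K-n+2-\frac1n ,
\]
because $z+1/z$ is increasing for $z\ge1$. The executives of $G_{K,n}$ have $|C(k)|=n$ and $|U(k)|=K-n$, so Example \ref{ex:gp} shows that both bounds are attained.
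\end{proof}

\subsection{Proof of Theorem \ref{thm:quarter}}

Let $\phi(A)=AK-(A-1)^2=A(K+2-A)-1$. Its maximum over the integers is $\Phi=\lfloor(K+2)^2/4\rfloor-1$, attained at $\lfloor K/2\rfloor+1$.

\begin{lem}\label{lem:int}
Let $K\ge4$ and let $a\in[0,1]^K$ be nonzero. With $A=\sum a_k$ and $Q=\sum a_k^2$,
\[
K-(A-1)^2/Q\le\Phi/A .
\]
\end{lem}

\begin{proof}
Write $A=n+\delta$ with $n$ an integer and $0\le\delta<1$. Given $A$, the convex function $Q$ is maximized at a point with at most one fractional coordinate. So $Q\le n+\delta^2=A-\delta(1-\delta)$, and $A/Q\ge1+\delta(1-\delta)/A$. Hence
\[
A\Big(K-\frac{(A-1)^2}{Q}\Big)\le\phi(A)-\delta(1-\delta)\frac{(A-1)^2}{A}.
\]
If $A\le3$, the right side is at most $\phi(3)\le\Phi$, since $\phi$ increases up to $(K+2)/2\ge3$. If $A>3$, then $(A-1)^2/A>1$, and the right side is at most
\[
\phi(A)-\delta(1-\delta)=(1-\delta)\phi(n)+\delta\phi(n+1)\le\Phi .\qedhere
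\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quarter}]
Take the whole population as the subsociety. If the bound fails, there is a $\gamma>\Phi$ with $\sum_kb_{t+1,k}\ge\gamma t$ for all large $t$. For such $t$, put $a_k=b_{t+1,k}/R_t\in[0,1]$ and define $A$ and $Q$ as in Lemma \ref{lem:int}. Then
\[
K\ge A\ge\gamma t/R_t\ge\gamma/K .
\]
In particular $R_t\ge\gamma t/K$. Also $\kappa=(A-1)/Q$ is bounded uniformly in $t$, since $Q\ge A^2/K$. Proposition \ref{prop:pool} with $\nu=\kappa/R_t$ and Lemma \ref{lem:int} give
\[
R_{t+1}\le R_t+K-\frac{(A-1)^2}{Q}+\frac{\kappa^2}{R_t}
\le R_t+\frac\Phi A+\frac{\kappa^2}{R_t}
\le R_t\Big(1+\frac{\Phi}{\gamma t}+O(t^{-2})\Big).
\]
So $R_t=O(t^{\Phi/\gamma})=o(t)$, which contradicts $R_t\ge\gamma t/K$.

By Example \ref{ex:gp}, in $G_{K,n}$ we have $\frac1t\sum_kr_{t,k}\to n(K-n+2-1/n)=\phi(n)$. This equals $\Phi$ when $n=\lfloor K/2\rfloor+1$.
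\end{proof}

\subsection{Proof of Theorem \ref{thm:varying}}

\begin{proof}
Part (a) is Lemma \ref{lem:core} with $C_t=L_t$ the whole generation, $n=K$ and $u=0$.

For part (b), choose $\eta\in(0,1/2]$ with $(1-\epsilon)(1+3\eta)^2\le1$, and let $K=6h$. Implied constants depend only on $\eta$, and $h$ is large in terms of $\eta$.

\medskip\noindent\textbf{Step 1: the network.}
Split the positions into teams $1$ and $2$, and split each team into groups $1,2,3$ of $h$ positions each. Let $T_0=h+1$ and $T_{j+1}=T_j+\tau_j+1$, where the integers $\tau_j\ge1$ are chosen below.
\begin{itemize}
\item In generation $T_j$, each agent observes all positions of her own team.
\item In generation $T_j+1$, group $1$ of each team observes team $1$, group $2$ observes team $2$, and group $3$ observes both teams.
\item In every other generation $t\ge2$, each agent observes only her own position.
\end{itemize}
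The members of team $l$ in generation $T_j$ share a social belief, so observers weight them equally. Let $\bar x^l$ be their average action. In generation $T_j+1$, the social beliefs of groups $1$, $2$ and $3$ are therefore
\[
u_1=P(\R\bar x^1),\qquad u_2=P(\R\bar x^2),\qquad w=P(\spn\{u_1,u_2\}).
\]
We show by induction on $j$ that
\begin{equation}\label{eq:ind}
\rho_j:=\|u_1\|^2=\|u_2\|^2\ge h^2,\qquad 0\le\theta_j:=\frac{\ip{u_1}{u_2}}{\rho_j}\le\frac1{1+\eta/2}.
\end{equation}
This holds for $j=0$, because each team has then pooled $3h^2$ signals of its own and $\theta_0=0$. Given \eqref{eq:ind}, put $a_j=(1+\theta_j)/2$. Solving $\ip w{u_l}=\rho_j$ gives
\[
(u_1+u_2)/2=a_jw,\qquad W_j:=\|w\|^2=m(w)=\rho_j/a_j\in[\rho_j,2\rho_j].
\]
Let $\psi(a)=(\frac12+a^2)/(1-a)^2$ and choose
\[
\tau_j=\lceil\eta\,\psi(a_j)W_j/h\rceil=\eta\,\psi(a_j)\frac{W_j}{h}\big(1+O(1/h)\big).
\]
These numbers are deterministic, so the network is fixed in advance.

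\medskip\noindent\textbf{Step 2: one stage.}
Drop the index $j$ from $a$, $W$ and $\tau$, and fix a team. In generation $T_j+\tau$, each member's action is $u_1$, $u_2$ or $w$, plus the sum of the last $\tau$ signals in her position. Let $\zeta$ be the average of these sums over groups $1$ and $2$, and $\xi$ their average over group $3$. The vectors $w,\zeta,\xi$ are orthogonal, with
\[
m(\zeta)=m(\xi)=\tau,\qquad\|\zeta\|^2=\frac\tau{2h},\qquad\|\xi\|^2=\frac\tau h .
\]
Permuting members within a group, or exchanging groups $1$ and $2$, preserves the inner products and the values of $m$ of the team's actions. So the team's social belief in generation $T_{j+1}$ is
\[
y=P\big(\spn\{aw+\zeta,\ w+\xi\}\big).
\]
This span contains $z=\zeta-a\xi$, in which the old information cancels, and
\[
\|P(\R z)\|^2=\frac{(1-a)^2\tau^2}{(\frac12+a^2)\tau/h}=\frac{h\tau}{\psi(a)}=\big(\eta+O(1/h)\big)W .
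\]
The component of $\xi$ orthogonal to $z$ is $\xi'=\xi+az/(\frac12+a^2)$. It satisfies $m(\xi')=O(W/h)$ and $\|\xi'\|^2=O(W/h^2)$. The vectors $z$ and $w+\xi'$ form an orthogonal basis of the span, so
\[
y=P(\R z)+\kappa(w+\xi'),\qquad\kappa=\frac{W+m(\xi')}{W+\|\xi'\|^2}=1+O(1/h).
\]
Thus $\|y\|^2=(1+\eta+O(1/h))W$.

The same formula holds for both teams, with the same $w$ and $\kappa$ and with disjoint sets of new signals. So the team averages in generation $T_{j+1}$ satisfy
\[
m(\bar x^l)=\|y\|^2+1,\qquad\|\bar x^l\|^2=\|y\|^2+\frac1{3h},\qquad\ip{\bar x^1}{\bar x^2}=\kappa^2W .
\]
The new $u_1$ and $u_2$ therefore have equal norms, and
\begin{equation}\label{eq:rec}
\rho_{j+1}=\big(1+\eta+O(1/h)\big)W_j,\qquad\theta_{j+1}=\frac1{1+\eta}+O(1/h).
\end{equation}
For large $h$, this proves \eqref{eq:ind} for $j+1$.

\medskip\noindent\textbf{Step 3: accuracy.}
Let $\delta_j=T_{j+1}-T_j$. By \eqref{eq:rec}, for $j\ge1$ we have $a_j=\frac{2+\eta}{2+2\eta}+O(1/h)$ and
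\[
\frac{\delta_{j+1}}{\delta_j}=\frac{W_{j+1}}{W_j}+O(1/h)=\frac{2(1+\eta)^2}{2+\eta}+O(1/h).
\]
The main term lies strictly between $1+\eta$ and $1+2\eta$, so for large $h$ the ratio does too. Summing geometric series shows that, for all large $j$,
\[
T_{j+1}\le2\delta_j/\eta\qquad\text{and}\qquad T_{j+1}\le(1+3\eta)T_j .
\]
Since $\delta_j=O(\rho_j/h)$, the first inequality gives $\rho_j\ge cKT_{j+1}$ for some $c>0$ depending only on $\eta$. Every agent in generation $T_j+1$ has accuracy at least $\rho_j$, and by \eqref{eq:edge} so does every later agent. Hence $r_{t,k}\ge cKt$ for $T_j<t\le T_{j+1}$ and all large $j$.

\medskip\noindent\textbf{Step 4: mixing.}
Each agent in generation $T_j$ is observed by group $3$ of both teams, so everyone in generation $T_{j+1}$ descends from her. Every agent is observed by someone, and every agent after generation $1$ has a neighbor. So everyone in a generation $t\ge T_{j+1}$ descends from everyone in every generation $s\le T_j$. If $T_{j+1}\le t<T_{j+2}$ and $j$ is large, then $(1-\epsilon)t\le(1-\epsilon)(1+3\eta)^2T_j\le T_j$. The network is therefore $\epsilon$-mixing.
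\end{proof}

\end{document}
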